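\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint,mathtools,hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\M{{\mathrm M}}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\newcommand\intd{\mathop{}\!\mathrm{d}}
\newcommand\cost{\mathcal C}
\DeclareMathOperator\var{var}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{The gaps between the radii control the variation of the centered maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the centered Hardy--Littlewood maximal operator $\M_E$ on $\R^d$ with radii in an arbitrary set $E\subset(0,\infty)$.
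We show that $\var\M_Ef\le C_d(1+\Gamma(E))\var f$, where $\Gamma(E)$ is an explicit quantity that measures the gaps of $E$, and that on the line the best constant is comparable to $1+\Gamma(E)$.
This determines all sets of radii for which the endpoint gradient bound holds in every dimension.
They include intervals, lacunary sequences and dyadically invariant Beurling--Carleson sets.
For integer radii the bound fails in each dimension.
\end{abstract}

\section{Introduction}

For a nonempty set $E\subset(0,\infty)$ and $f\in L^1_\loc(\R^d)$ let
\[
\M_Ef(x)\coloneqq\sup_{r\in E}\fint_{B(x,r)}|f(y)|\intd y,\qquad x\in\R^d,
\]
and write $\M=\M_{(0,\infty)}$.
Kinnunen \cite{Kin} proved that $\M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$.
The $W^{1,1}$-problem of Haj\l asz and Onninen \cite{HO} concerns the endpoint inequality
\[
\|\nabla\M f\|_{L^1(\R^d)}\le C\|\nabla f\|_{L^1(\R^d)}.
\]
Kurka \cite{Kur} proved it for $d=1$, also for functions of bounded variation.
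In higher dimensions it remained open for a long time, and Lahti and Weigt \cite{LW} had to assume BV regularity of $\M f$ in their study of its singular part.
It was proved in 2026 by OpenAI \cite{OAI} for $d=2$ and by Long \cite{Lon} for all $d\ge2$.

These results allow every radius.
Restricted sets of radii are a classical topic for spherical means \cite{SWW}, and endpoint gradient bounds for lacunary \emph{fractional} maximal functions were found in \cite{BRS}.
For averages over balls one might expect the choice of $E$ to be irrelevant, since both the weak type $(1,1)$ inequality and Kinnunen's theorem hold uniformly in $E$.
We show that at the endpoint it matters, and we identify the quantity that governs it:
\[
\Gamma(E)\coloneqq\sup_{\delta>0}\int_{\{r>\delta\,:\,0<\dist(r,E)<\delta\}}\frac{\intd r}r.
\]
Passing to the closure in $(0,\infty)$ changes neither $\M_E$ nor $\Gamma(E)$, so we take $E$ to be closed in $(0,\infty)$.
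We call the components of its complement \emph{gaps}.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\Gamma(E)<\infty$ and $f\in L^1_\loc(\R^d)$ with $\var f<\infty$. Then
\[
\var\M_Ef\le C_d(1+\Gamma(E))\var f,
\]
where $C_d$ depends only on $d$.
\end{theorem}

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:main} and~\ref{sec:band}.
Since $\Gamma((0,\infty))=0$, it contains the known variation bound for $\M$, which the proof does not use.

In Section~\ref{sec:lower} we show that the dependence on $E$ is optimal.
Let $C_d(E)\in[0,\infty]$ be the best constant in the inequality $\var\M_Ef\le C\var f$ on $\R^d$.

\begin{theorem}\label{thm:lower}
For every $E$ we have $C_1(E)\ge\max\{1,\Gamma(E)/16\}$.
Moreover, for all $d\ge1$ and $\delta>0$,
\[
C_d(E)\ge c_d\sum_{\substack{a\in E,\ a\ge\delta\\(a,a+\delta)\cap E=\emptyset}}\frac\delta a ,
\]
where $c_d>0$ depends only on $d$.
\end{theorem}

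In Section~\ref{sec:sobolev} we pass from BV to Sobolev regularity.

\begin{theorem}\label{thm:sobolev}
If $\Gamma(E)<\infty$ and $f\in W^{1,1}(\R^d)$, then $\M_Ef\in W^{1,1}_\loc(\R^d)$ and $\|\nabla\M_Ef\|_1\le C_d(1+\Gamma(E))\|\nabla f\|_1$.
\end{theorem}

\begin{corollary}\label{cor}
The following are equivalent: $\Gamma(E)<\infty$; $C_1(E)<\infty$; $C_d(E)<\infty$ for every $d$. In particular:
\begin{enumerate}
\item These conditions hold for intervals and for lacunary sequences.
\item If $1\in E$ and $2E=E$, they hold if and only if the gaps $G\subset[1,2]$ satisfy the Beurling--Carleson condition $\sum_G|G|\log(1/|G|)<\infty$.
\item We have $C_d(\N)=\infty$ for every $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence and (iii) follow from Theorems~\ref{thm:main} and~\ref{thm:lower}.
An interval has $\Gamma(E)\le2\log2$.
For a lacunary sequence $(r_i)$ the integral defining $\Gamma(E)$ is at most $\log3+\sum_{r_i\ge2\delta}4\delta/r_i$, which is bounded in $\delta$.
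In (ii), splitting the integral dyadically shows that $\Gamma(E)$ is comparable to
$\sum_{G\subset[1,2]}\sum_{i\ge0}\min\{|G|,2^{-i}\}$, hence to $\sum_{G\subset[1,2]}|G|\log(2/|G|)$.
\end{proof}

The proof of Theorem~\ref{thm:main} has a global and a local part.
The global part follows the direction of the mollified gradient through the scales and restarts the maximal function whenever that direction turns.
The plan of refining the gradient, recording direction histories and assembling local estimates comes from \cite{OAI,Lon}.
Our version of it tolerates missing scales.
The local part treats one dyadic range of radii, and this is where the gaps enter.
We write the gradient as a measure with values in a cone plus a superposition of dipoles, and show that a dipole of length $\ell$ costs about $\ell^{1/40}+\sum_G\min\{|G|,\ell\}$.
For this we combine Luiro's affine perturbations of an optimal ball \cite{Lui} with the random sampling method of Clarkson and Shor \cite{CS}.

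\begin{remark}
We do not decide whether $\Gamma(E)<\infty$ is necessary in a fixed dimension $d\ge2$.
There Theorem~\ref{thm:lower} only detects the gaps of length at least $\delta$.
We also do not settle the conjecture that $C_1((0,\infty))=1$, see \cite{CW}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and a reduction}

For functions of bounded variation we refer to \cite{AFP}, and we write $\var f=|Df|(\R^d)$.
Balls are open.
Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$ depend only on $d$.
If $Q$ is a cube of side $2^k$, then $Q[t]$ is its closed $t2^k$-neighborhood.
For $v\in\R^d$ let $\hat v=v/|v|$, where $\hat0$ is some fixed unit vector.
Put
\[
\eps\coloneqq\frac1{4\sqrt d},\qquad A\coloneqq6+\sqrt d,
\]
and for a unit vector $e$ put
\[
W_e(v)\coloneqq(|\hat v-e|-\eps)_+^2\,|v|,\qquad H_e(v)\coloneqq|v|-2\sqrt d\,e\cdot v .
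\]
Thus $W_e$ vanishes on a narrow cone around $e$, and the positive part $H_e^+$ vanishes on a wide one.

If $\var f<\infty$, then $f$ is bounded for $d=1$ and differs from an $L^{d/(d-1)}$ function by a constant for $d\ge2$, see \cite[Theorem 3.47]{AFP}.
Hence $\M f\in L^1_\loc$.
By monotone convergence and lower semicontinuity of the variation, it suffices to prove Theorem~\ref{thm:main} with the supremum restricted to finitely many of the sets
\[
E_k\coloneqq E\cap[2^{k-1},2^k].
\]
This restricted operator is continuous on $L^1_\loc$, and neither taking absolute values nor mollifying increases the variation.
So until the end of Section~\ref{sec:band} we assume that $f\ge0$ is smooth and that $\nabla f$ is integrable, bounded and uniformly continuous.

\subsection{Cancellation between scales}

Fix a smooth radial probability density $\rho$ with $\{\rho>0\}=B(0,1/2)$ and let $\rho_k=2^{-kd}\rho(2^{-k}\cdot)$.
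For $j\le k$ define
\[
\theta_{j,k}\coloneqq\rho_{j+1}*\dots*\rho_k,\qquad\eta_k\coloneqq\rho_k*\rho_{k-1}*\cdots,
\]
where $\theta_{k,k}$ is the Dirac mass.
These kernels are even and supported in $\overline B(0,2^k)$, and $\eta_k=\theta_{j,k}*\eta_j$.
For $j<k$ the gradients of $\theta_{j,k}$ and $\eta_k$ are bounded by $C2^{-k(d+1)}$.
Let
\[
w_k\coloneqq\eta_k*\nabla f,\qquad D_k\coloneqq\rho_k*|w_{k-1}|-|w_k|\ge0 .
\]
The function $D_k$ records the part of the gradient that cancels at scale $2^k$.
By telescoping,
\begin{equation}\label{eq:D}
\theta_{j,k}*|w_j|=|w_k|+\sum_{j<i\le k}\theta_{i,k}*D_i,\qquad\sum_{k\in\Z}\|D_k\|_1\le\|\nabla f\|_1 .
\end{equation}

\begin{lemma}\label{lem:poincare}
There are probability measures $\nu_{j,k}$ supported in $B(0,2^{k+1})$ such that
\[
\fint_{B(x,2^k)}|f(y)-f(x)|\intd y\lesssim\sum_{j\le k}2^j\,\nu_{j,k}*|w_j|(x).
\]
\end{lemma}

\begin{proof}
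Let $f_j=\eta_j*f$.
The fundamental theorem of calculus gives $|f_{j-1}-f_j|\le2^j\nu*|w_{j-1}|$ and $\fint_{B(x,2^k)}|f_k-f_k(x)|\le2^k\nu'*|w_k|(x)$, with probability measures $\nu$ on $\overline B(0,2^{j-1})$ and $\nu'$ on $\overline B(0,2^k)$.
Now insert $f=f_k+\sum_{j\le k}(f_{j-1}-f_j)$.
\end{proof}

\begin{lemma}\label{lem:direction}
There is an integer $L=L(d)$ with the following property.
For each $k$ one can assign unit vectors $v_Q$ to the dyadic cubes $Q$ of side $2^k$ so that
\[
\sum_Q\int_{Q[A]}|w_k|\,|\hat w_k-v_Q|^2\lesssim\sum_{k<i\le k+L}\|D_i\|_1 .
\]
\end{lemma}

\begin{proof}
Choose $L$ so that $\theta_{k,k+L}\gtrsim2^{-kd}$ on $\overline B(0,(A+\sqrt d)2^k)$.
For unit vectors $v$ we have $|w||\hat w-v|^2=2(|w|-v\cdot w)$.
Hence for $x\in Q$ and $v=\hat w_{k+L}(x)$,
\[
\int_{Q[A]}|w_k|\,|\hat w_k-v|^2\lesssim2^{kd}\bigl(\theta_{k,k+L}*|w_k|-|w_{k+L}|\bigr)(x).
\]
Pick $x\in Q$ where the right side is at most its average over $Q$, sum over $Q$, and use \eqref{eq:D}.
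\end{proof}

\subsection{A monotone part and dipoles}

\begin{lemma}\label{lem:transport}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, increasing and concave with $\omega(0)=0$, $\omega(t)\ge t$ and $\omega(1)\le4$.
Let $Q$ be a unit cube, let $e$ be a unit vector and let
\[
\mathcal B>\int_{Q[5]}W_e(w_0)+\sum_{j\le0}\omega(2^j)\int_{Q[5]}D_j .
\]
Then there are finite positive measures $m$ on $Q[2]$ and $\pi$ on $Q[2]\times Q[2]$ with
$\int\omega(|y-y'|)\intd\pi\lesssim\mathcal B$ and the following property.
Put $N(X)\coloneqq\int|X(y)-X(y')|\intd\pi(y,y')$.
Then
\begin{equation}\label{eq:transport}
\Bigl|\int X\cdot\nabla f\Bigr|\le\int|X|\intd m+N(X),\qquad
\sqrt d\,e\cdot\int\psi\nabla f\ge\int\psi\intd m-N(\psi)
\end{equation}
for all bounded Borel vector fields $X$ and functions $\psi$ that vanish outside $Q[1]$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $\xi_1,\dots,\xi_d$ with sum $\sqrt d\,e$.
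Let $\xi$ be one of its vectors, so that $\xi\cdot e=4\eps$, and put $g=\xi\cdot\nabla f$ and $g_j=\xi\cdot w_j$.
We first claim that for $j\le0$,
\begin{equation}\label{eq:negative}
\theta_{j,0}*(g_j)_-\lesssim W_e(w_0)+\theta_{j,0}*|w_j|-|w_0| .
\end{equation}
Fix a point and let $v$ be the value of $\hat w_0$ there.
If $|v-e|>2\eps$, then $|w_0|\lesssim W_e(w_0)$ and the claim is clear.
Otherwise $\xi\cdot v\ge2\eps$.
Then $\xi\cdot w<0$ forces $|\hat w-v|\ge2\eps$, so that $(\xi\cdot w)_-\lesssim|w|-v\cdot w$ for all $w$.
Averaging gives \eqref{eq:negative}.

Let $D_j'=\rho_j*(g_{j-1})_--(g_j)_-\ge0$.
Telescoping as in \eqref{eq:D} and using \eqref{eq:negative} we get
\[
\int_{Q[3]}\Bigl((g_0)_-+\sum_{j<i\le0}D_i'\Bigr)\le\int_{Q[4]}\theta_{j,0}*(g_j)_-\lesssim\int_{Q[5]}\Bigl(W_e(w_0)+\sum_{j<i\le0}D_i\Bigr).
\]
As $\omega$ is increasing, summation by parts yields
\begin{equation}\label{eq:abel}
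\int_{Q[3]}(g_0)_-+\sum_{j\le0}\omega(2^j)\int_{Q[3]}D_j'\lesssim\mathcal B .
\end{equation}

Next let $\varphi\ge0$ be supported in $Q[2]$ with modulus of continuity $C\omega$.
Let $\overline\varphi_j(y)$ and $\underline\varphi_j(y)$ be its supremum and infimum over $\overline B(y,2^j)$.
Then $\underline\varphi_{j-1}\ge\rho_j*\underline\varphi_j$ and $\overline\varphi_{j-1}\le\rho_j*\overline\varphi_j$.
So the numbers $I_j=-\int\underline\varphi_jg_j+\int(\overline\varphi_j-\underline\varphi_j)(g_j)_-$ satisfy
\[
I_{j-1}\le-\int\underline\varphi_jg_j+\int(\overline\varphi_{j-1}-\rho_j*\underline\varphi_j)(g_{j-1})_-\le I_j+\int(\overline\varphi_j-\underline\varphi_j)D_j' .
\]
Since $I_0\le\int\overline\varphi_0(g_0)_-$ and $I_j\to-\int\varphi g$ as $j\to-\infty$, we obtain from \eqref{eq:abel} that
\begin{equation}\label{eq:dual}
-\int\varphi g\lesssim\mathcal B .
\end{equation}

Give $Q[2]$ the metric $\omega(|y-y'|)$ and fix a point $o$ on its boundary.
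For a signed measure $\sigma$ on $Q[2]$ let $\|\sigma\|$ be the supremum of $\int\varphi\intd\sigma$ over all $\varphi$ that vanish at $o$ and are $1$-Lipschitz in this metric.
Finitely supported measures are dense for this seminorm, so every linear functional of norm at most one is given by such a $\varphi$.
Let $\zeta\ge0$ be a Lipschitz cutoff supported in $Q[2]$ with $\zeta=1$ on $Q[1]$.
If $\varphi\ge0$, then \eqref{eq:dual} applies to $\zeta\varphi$.
By the Hahn--Banach theorem, $\zeta g$ thus has distance at most $C\mathcal B$ from the cone of positive measures.
Choose $m_\xi\ge0$ with $\|\zeta g-m_\xi\|\lesssim\mathcal B$.

The Kantorovich--Rubinstein theorem \cite[Theorem 1.14]{Vil} says that a signed measure $\sigma$ of total mass zero is the difference of the marginals of a finite positive measure whose transport cost is $\|\sigma\|$.
After balancing the mass at $o$, it gives $\pi_\xi\ge0$ with $\int\omega(|y-y'|)\intd\pi_\xi\lesssim\mathcal B$ and
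\[
\int\psi g-\int\psi\intd m_\xi=\int(\psi(y)-\psi(y'))\intd\pi_\xi
\]
for all bounded Borel $\psi$ that vanish outside $Q[1]$.
Take $m=\sum_\xi m_\xi$ and $\pi=\sum_\xi\pi_\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We only consider those $k$ for which $E_k\ne\emptyset$.
The function $U_k\coloneqq\M_{E_k}f$ is Lipschitz, and $\|\nabla U_k\|_1\le2^d\|\nabla f\|_1$.
Define
\[
\omega_k(t)\coloneqq t^{1/40}+\sum_G\min\{|G|,t\},
\]
where $G$ runs over the components of $\R\setminus2^{-k}E_k$, including the two unbounded ones.
This function satisfies the assumptions of Lemma~\ref{lem:transport}.
The bounded components contribute to $\omega_k(2^{j-k})$ at most the integral of $\intd r/r$ over $\{r\in[2^{k-1},2^k]:0<\dist(r,E)<2^j\}$.
Therefore
\begin{equation}\label{eq:omega}
\sum_{k\ge j}\omega_k(2^{j-k})\lesssim1+\Gamma(E)\qquad\text{for all }j\in\Z .
\end{equation}

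The local part of the proof is the following estimate.

\begin{proposition}\label{prop:band}
For every cube $Q$ of side $2^k$ and every unit vector $e$,
\[
\int_QH_e^+(\nabla U_k)\lesssim\int_{Q[5]}W_e(w_k)+\sum_{j\le k}\omega_k(2^{j-k})\int_{Q[5]}D_j .
\]
\end{proposition}

We postpone its proof to Section~\ref{sec:band} and first deduce Theorem~\ref{thm:main}.

\subsection{Following the direction of the gradient}

Let $k_1>\dots>k_n$ be the finitely many scales under consideration.
Write $U^i=U_{k_i}$, $w^i=w_{k_i}$ and
\[
F^i(y)\coloneqq\fint_{B(y,A2^{k_i})}|w^i| .
\]
Call $y$ \emph{heavy} at step $i$ if $|w^i(y)|>F^i(y)/4$.
Fix a finite $\eps/2$-net in the unit sphere, and let $e^i(y)$ be a Borel choice of a net point within $\eps/2$ of $\hat w^i(y)$.

A \emph{label} is a pair $\tau=(p,e_\tau)$ of a step $p$ and a net point $e_\tau$.
We define weights $\lambda^i_\tau\ge0$ with $\sum_\tau\lambda_\tau^i=1$ and $\lambda^i_\tau=0$ for $p>i$.
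Start with $\kappa^1=1$ and $\lambda^1_{(1,e)}=1_{\{e^1=e\}}$.
For $i\ge2$ and labels with $p<i$ put
\[
\mu^i_\tau\coloneqq\theta_{k_i,k_{i-1}}*\lambda_\tau^{i-1},\qquad
\kappa^i_\tau\coloneqq\mu^i_\tau1_{\{\text{heavy at step }i,\ |\hat w^i-e_\tau|>\eps\}},\qquad
\lambda^i_\tau\coloneqq\mu_\tau^i-\kappa_\tau^i .
\]
The removed weight $\kappa^i\coloneqq\sum_\tau\kappa^i_\tau$ goes to the new labels: $\lambda^i_{(i,e)}\coloneqq\kappa^i1_{\{e^i=e\}}$.

The functions $\Lambda^i_\tau\coloneqq\eta_{k_i}*\lambda^i_\tau$ also sum to one.
For $p<i$ we have
\begin{align*}
\mu^i_\tau&=\theta_{k_i,k_p}*\lambda^p_\tau-\sum_{p<q<i}\theta_{k_i,k_q}*\kappa^q_\tau,\\
\Lambda_\tau^{i-1}=\eta_{k_i}*\mu_\tau^i&=\eta_{k_p}*\lambda^p_\tau-\sum_{p<q<i}\eta_{k_q}*\kappa^q_\tau .
\end{align*}
In particular $\Lambda^p_\tau\ge\Lambda_\tau^{p+1}\ge\cdots$.
Differentiating the kernels gives
\begin{equation}\label{eq:Z}
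\sum_\tau\Bigl(\sup_{B(y,A2^{k_i})}|\nabla\mu^i_\tau|+\sup_{B(y,2^{k_{i-1}+1})}|\nabla\Lambda_\tau^{i-1}|\Bigr)\lesssim Z^i(y)\coloneqq\sum_{q<i}2^{-k_q}z^q(y),
\end{equation}
where $z^q(y)\coloneqq\fint_{B(y,(A-1)2^{k_q})}\kappa^q$.
Here we used $A/2+1\le A-1$ and $3\le A-1$.

\begin{lemma}\label{lem:weights}
Each of the following sums is at most $C\|\nabla f\|_1$:
\begin{enumerate}
\item $\sum_{i\ge1}\int\kappa^i(|w^i|+F^i)$,
\item $\sum_{i\ge2}\sum_{j\le k_{i-1}}2^j\int Z^i|w_j|$,
\item $\sum_{i\ge2}\sum_\tau\int\mu^i_\tau W_{e_\tau}(w^i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P_i=\sum_\tau\int\lambda^i_\tau\,e_\tau\cdot w^i$, so that $|P_i|\le\|\nabla f\|_1$.
Since $\int\mu^i_\tau w^i=\int\lambda_\tau^{i-1}w^{i-1}$, we have
\[
P_i-P_{i-1}=\sum_\tau\int\kappa^i_\tau\,(e^i-e_\tau)\cdot w^i\ge\frac{3\eps^2}8\int\kappa^i|w^i| .
\]
Sum over $i\ge2$ and use that $F^i\le4|w^i|$ where $\kappa^i>0$.
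The term $i=1$ is at most $2\|\nabla f\|_1$.

(ii) For $j\le k_q$, Fubini's theorem and \eqref{eq:D} give
\[
\int z^q|w_j|\lesssim\int\kappa^q(y)\fint_{B(y,A2^{k_q})}\theta_{j,k_q}*|w_j|\,\intd y\lesssim\int\kappa^qF^q+\sum_{j<k\le k_q}\|D_k\|_1 .
\]
In the sum (ii) this integral has coefficient at most $(k_q-j+1)2^{j-k_q}$.
Sum over $j$ and $q$, and use (i) and \eqref{eq:D}.

(iii) Fix $i$, drop it from the notation, and put $\beta=\sum_\tau\mu_\tau(|\hat w-e_\tau|-\eps)_+^2$.
We have to estimate the finite integral $\int\beta|w|$.
At heavy points $\beta\le4\kappa$.
If $|y-y'|<A2^k$, then by \eqref{eq:Z}
\[
\beta(y)\le2\beta(y')+2|\hat w(y)-\hat w(y')|^2+C2^kZ(y') .
\]
Suppose $y$ is not heavy and $w(y)\neq0$, and let $Q\ni y$ be dyadic of side $2^k$.
Multiply by $|w(y)||w(y')|/F(y)$ and average over $y'\in B=B(y,A2^k)$.
With $v_Q$ from Lemma~\ref{lem:direction} this gives
\[
\beta(y)|w(y)|\le\frac12\fint_B\beta|w|+4|w(y)||\hat w(y)-v_Q|^2+\fint_B|w||\hat w-v_Q|^2+C2^k\fint_BZ|w| .
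\]
After integrating in $y$ we can absorb the first term, and obtain
\[
\int\beta|w|\lesssim\int\kappa|w|+\sum_{k<j\le k+L}\|D_j\|_1+2^k\int Z|w| .
\]
Now sum over the steps and use (i), (ii) and \eqref{eq:D}.
\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We need to estimate $\|\nabla h\|_1$ for $h=\max_iU^i$.
For $p<i$ let $h_{p,i}=\max_{p<q\le i}U^q$, and let $h_{p,p}=f$.
For $\tau=(p,e_\tau)$ with $p<n$ put $S^i_\tau=\Lambda_\tau^{i-1}-\Lambda^i_\tau$ if $p<i<n$, and $S^n_\tau=\Lambda_\tau^{n-1}$.
These functions are nonnegative, and $\sum_{i\ge q}S^i_\tau=\Lambda_\tau^{q-1}$ for $q>p$.

Almost everywhere on $\{h=U^q\}$ we have $\nabla h=\nabla h_{p,i}$ whenever $p<q\le i$.
For $q\ge2$ the corresponding weights $S_\tau^i$ add up to one.
Hence
\[
\|\nabla h\|_1\le\|\nabla U^1\|_1+\sum_\tau\sum_{i>p}\int S^i_\tau|\nabla h_{p,i}|\le2^d\|\nabla f\|_1+2\sqrt d\,\Sigma_1+\Sigma_2,
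\]
where
\[
\Sigma_1=\sum_\tau\sum_{i>p}\int S^i_\tau\,e_\tau\cdot\nabla h_{p,i},\qquad
\Sigma_2=\sum_{q\ge2}\sum_\tau\int\Lambda_\tau^{q-1}H^+_{e_\tau}(\nabla U^q).
\]
In the last step we used that $H_e^+(\nabla h_{p,i})\le\sum_{p<q\le i}H_e^+(\nabla U^q)$ almost everywhere.

For $\Sigma_1$, summation by parts gives
\[
\sum_{i>p}S^i_\tau\nabla h_{p,i}=\Lambda^p_\tau\nabla f+\sum_{q>p}\Lambda_\tau^{q-1}\nabla(h_{p,q}-h_{p,q-1}).
\]
We have $\int\Lambda^p_\tau\nabla f=\int\lambda^p_\tau w^p$.
Moreover $|h_{p,q}-h_{p,q-1}|\le|U^q-f|+|U^{q-1}-f|$, and Lemma~\ref{lem:poincare} bounds both terms.
In particular $h_{p,q}-h_{p,q-1}\in W^{1,1}(\R^d)$.
Integrating by parts and using \eqref{eq:Z} and Lemma~\ref{lem:weights}, we get
\[
\Sigma_1\lesssim\sum_p\int\kappa^p|w^p|+\sum_{q\ge2}\sum_{j\le k_{q-1}}2^j\int Z^q|w_j|\lesssim\|\nabla f\|_1 .
\]

For $\Sigma_2$, fix $q$, a net point $e$ and a dyadic cube $Q$ of side $2^{k_q}$.
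Since $\Lambda_\tau^{q-1}=\eta_{k_q}*\mu^q_\tau$, estimate \eqref{eq:Z} shows that for all $y\in Q[5]$,
\[
\sup_Q\sum_{\tau:e_\tau=e}\Lambda_\tau^{q-1}\le\min\Bigl\{1,\ \sum_{\tau:e_\tau=e}\mu^q_\tau(y)+C2^{k_q}Z^q(y)\Bigr\}.
\]
Apply Proposition~\ref{prop:band} and sum over $e$, $Q$ and $q$. This gives
\[
\Sigma_2\lesssim\sum_{q\ge2}\Bigl(\sum_\tau\int\mu^q_\tau W_{e_\tau}(w^q)+2^{k_q}\int Z^q|w^q|+\sum_{j\le k_q}\omega_{k_q}(2^{j-k_q})\|D_j\|_1\Bigr).
\]
By Lemma~\ref{lem:weights}, \eqref{eq:omega} and \eqref{eq:D}, this is at most $C(1+\Gamma(E))\|\nabla f\|_1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:band}}\label{sec:band}

By scaling and translation we may assume $k=0$ and $0\in Q$.
In this section a gap is a component of $\R\setminus E_0$.
Take $m$ and $\pi$ from Lemma~\ref{lem:transport} with $\omega=\omega_0$, and write $\ell=|y-y'|$.
We may remove the diagonal $\ell=0$ from $\pi$.
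It suffices to prove
\begin{equation}\label{eq:goal}
\int_QH_e^+(\nabla U_0)\lesssim\cost\coloneqq\int\omega(\ell)\intd\pi .
\end{equation}
We bound the integrand pointwise by a countable sum and use upper integrals, so the choices made below need not be measurable in $x$.

For $x\in Q$ and a bounded Borel function $\psi$ that vanishes outside $\overline B(x,1)$, put $m(\psi)=\int\psi\intd m$ and
\[
V(\psi)\coloneqq\int\psi\nabla f,\quad R(\psi)\coloneqq\int\psi(y)\,(y-x)\cdot\nabla f(y)\intd y,\quad N^*(\psi)\coloneqq N(\psi)+\int\ell\,|\psi(y')|\intd\pi .
\]
From \eqref{eq:transport} we get
\begin{align}
|V(\psi)|+|R(\psi)|&\lesssim m(|\psi|)+N^*(\psi),\label{eq:VR}\\
H_e(V(\psi))&\le3N(\psi)-m(\psi)\qquad\text{if }\psi\ge0.\label{eq:H}
\end{align}
If $U_0$ is differentiable at $x$ and $r\in E_0$ is an optimal radius there, then
\begin{equation}\label{eq:gradU}
\nabla U_0(x)=V(1_{B(x,r)})/|B(x,r)| .
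\end{equation}
For $\pi=0$, \eqref{eq:goal} follows from \eqref{eq:H} and \eqref{eq:gradU}.
So we can assume that the numbers
\[
K_j\coloneqq\int\min\{1,2^j\ell\}\intd\pi,\qquad j\ge0,
\]
are positive.
They increase with $j$, and $K_0\le\cost$.
If $|\psi|\le1$ and $\psi$ is $C2^j$-Lipschitz, then $N^*(\psi)\lesssim K_j$.

\subsection{Two sampling lemmas}

We have no control over the total mass of $m$.
However, by \eqref{eq:H} we only have to deal with balls that contain little of it.
The next two lemmas make use of this.

\begin{lemma}\label{lem:shell}
For $K>0$ and $1/4\le a<b\le2$,
\[
\int_Q\bigl(\min\{K,m(B(x,b))\}-\min\{K,m(B(x,a))\}\bigr)\intd x\lesssim(b-a)K .
\]
\end{lemma}

\begin{proof}
Let $S\subset Q[2]$ be the set of points of a Poisson process with intensity $m/K$.
The integrand is at most a constant times
\[
K\bigl(\exp(-m(B(x,a))/K)-\exp(-m(B(x,b))/K)\bigr)=K\,\mathbb P(a\le\dist(x,S)<b).
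\]
The Voronoi cells of a finite set $S$ are convex.
Polar coordinates in each cell therefore give
\[
|\{a\le\dist(\cdot,S)<b\}|\le((b/a)^d-1)\,|\{\dist(\cdot,S)<a\}|\lesssim b-a .
\]
Now take expectations.
\end{proof}

Fix a sufficiently large dimensional constant $A_0$.
For $j\ge4$ and $x\in Q$, call a function $\chi$ \emph{$j$-admissible} if it is radial about $x$ and $A_02^{4j}$-Lipschitz, $|\chi|\le1$, and for some $r\in[1/2,1]$ it is supported in the shell
\[
\{y:r-2^{1-j}\le|y-x|\le\min\{1,r+2^{1-j}\}\}
\]
and satisfies $m(B(x,r-2^{1-j}))+m(|\chi|)\le A_0K_{8j}$.
Let $T_j(x)$ be the supremum of $(|V(\chi)|-4|R(\chi)|)_+$ over all such $\chi$, or zero if there are none.

\begin{lemma}\label{lem:onepoint}
We have $\int_QT_j\lesssim2^{-j/5}K_{8j}$. Consequently $\sum_{j\ge4}\int_QT_j\lesssim\cost$.
\end{lemma}

\begin{proof}
Write $K=K_{8j}$ and $\vartheta=2^{-j/5}$.
Let $\mu$ be the sum of $m$ and the two marginals of the restriction of $\pi$ to $\{\ell>2^{-8j}\}$.
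These marginals have mass at most $K$ each.
So if $\chi$ is $j$-admissible, then $\sigma=|\chi|\mu$ has mass $\lesssim K$, and $\mu(B(x,r-2^{1-j}))\lesssim K$.

Let $z$ be a point of the shell, let $v=(z-x)/|z-x|$ and let $\xi$ be a unit vector.
The linear map
\[
Ju=(\xi\cdot v)u+(v\cdot u)\xi-(\xi\cdot u)v
\]
sends $v$ to $\xi$, and it differs from $(\xi\cdot v)\,\mathrm{Id}$ by an antisymmetric map $J'$.
As $\chi$ is radial, the field $\chi(y)J'(y-x)$ is divergence free.
Thus
\[
|z-x|\,\xi\cdot V(\chi)=(\xi\cdot v)R(\chi)+\int\chi(y)\,J(z-y)\cdot\nabla f(y)\intd y .
\]
We estimate the integral by \eqref{eq:transport}, using the Lipschitz bound for $\chi$ when $\ell\le2^{-8j}$.
Since $|z-x|\ge1/4$, we get
\[
|V(\chi)|-4|R(\chi)|\lesssim\int|y-z|\intd\sigma(y)+2^{-4j}K .
\]
In particular $T_j\lesssim K$.
Moreover $T_j(x)\lesssim\vartheta K$, unless some $j$-admissible $\chi$ satisfies $\int|y-z|\intd\sigma\ge\vartheta K$ for all $z$ in its shell.
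We show that these exceptional $x$ form a set of outer measure $\lesssim\vartheta$.

For such a $\chi$ we have $\sigma(\{y:|y-z|>c\vartheta\})\gtrsim\vartheta K$ for all $z$ in the shell.
Hence the pairs with $|y-z|>c\vartheta$ have $\sigma\otimes\sigma$-measure $\gtrsim\vartheta^2K^2$.
Let $S$ be the set of points of a Poisson process with intensity $\mu/K$.
We view this process as the superposition of three independent ones, which belong to the restriction of $\mu$ to $B(x,r-2^{1-j})$, to $\sigma$, and to the rest of $\mu$.
With probability $\gtrsim\vartheta^2$ the first is empty and the second consists of two points more than $c\vartheta$ apart.
In that event $x$ lies in the set $Y_S$ of points in $Q$ for which there are $y,z\in S$ with
\[
|y-z|>c\vartheta,\qquad|x-y|,|x-z|\le\dist(x,S)+2^{2-j}.
\]

To estimate $|Y_S|$, consider the convex and $C$-Lipschitz function
\[
\Phi(x)=|x|^2-\dist(x,S)^2=\max_{y\in S}(2x\cdot y-|y|^2).
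\]
If $x\in Y_S$, then for some coordinate vector $u$ and all $t>0$,
\[
\Phi(x+tu)+\Phi(x-tu)-2\Phi(x)\ge ct\vartheta-C2^{-j}.
\]
For a suitable $t=C'2^{-j}/\vartheta$ the right side is at least $2^{-j}$.
The left side is nonnegative everywhere, and its integral over each line parallel to $u$ is at most $Ct^2$.
Hence $|Y_S|\lesssim2^{-j}\vartheta^{-2}$.
By Markov's inequality, $\{x:\mathbb P(x\in Y_S)\ge c\vartheta^2\}$ has measure $\lesssim2^{-j}\vartheta^{-4}=\vartheta$.
This proves the first claim.
The second follows from $\sum_j2^{-j/5}\min\{1,2^{8j}\ell\}\lesssim\ell^{1/40}$.
\end{proof}

\subsection{Smoothing an optimal ball}

Fix $x\in Q$ and an optimal radius $r=r(x)\in E_0$.
Call an integer $j\ge16$ \emph{open} if $E_0$ meets both of the intervals $r\pm[2^{-j-1},2^{-j}]$.
The average of $f$ over $B(x,s)$ has derivative $R(1_{B(x,s)})/(s|B(x,s)|)$ with respect to $s$.
If $j$ is open and $r_\pm\in E_0$ lie in the two intervals, then by optimality this derivative has nonnegative integral over $[r_-,r]$ and nonpositive integral over $[r,r_+]$.
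Taking a convex combination, we find a probability density $p\lesssim2^j$ on $[r_-,r_+]$ such that
\[
\psi_j\coloneqq\int1_{B(x,s)}\,p(s)\intd s\qquad\text{satisfies}\qquad R(\psi_j)=0 .
\]
The function $\psi_j$ is radial and $C2^j$-Lipschitz.
It equals one on $B(x,r-2^{-j})$ and vanishes outside $B(x,\min\{1,r+2^{-j}\})$.

List the open integers in increasing order.
Put $0$ at the start of the list, with $\psi_0=0$.
If the list is finite, put $\infty$ at its end, with $\psi_\infty=1_{B(x,r)}$.
For $a_j\coloneqq H_e^+(V(\psi_j))$ we have
\begin{equation}\label{eq:telescope}
H_e^+(V(1_{B(x,r)}))\le\sum_{(j,j')}(a_{j'}-a_j),
\end{equation}
where the sum is over consecutive entries $j<j'$ with $a_{j'}>a_j$.
From now on we only consider such pairs.
For them \eqref{eq:H} gives
\begin{equation}\label{eq:smallmass}
m(\psi_{j'})\le3N(\psi_{j'}).
\end{equation}
Call the pair \emph{short} if $j'\le4j$, and \emph{long} otherwise.
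Long pairs are caused by gaps, in the following two ways.

\begin{lemma}\label{lem:gaps}
Let $(j,j')$ be a long pair.
\begin{enumerate}
\item If $j>0$, there is a gap $G\subset[r-2^{-j},r+2^{-j}]$ with $2^{-j-2}\le|G|\le2^{-j}$.
\item If $t>0$ and $2^{-j'}\le t\le2^{-j}$, then $r$ is within $Ct$ of an endpoint of a gap of length at least $t/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $r\in E_0$, $j$ is open and $j+1$ is not.
For (ii), choose an integer $i$ with $j<i<j'$ and $t/2\le2^{-i}\le2t$.
If $i\ge16$, then one of the intervals $r\pm[2^{-i-1},2^{-i}]$ lies in a gap, and this gap has the required properties.
If $i<16$, take an unbounded gap.
\end{proof}

We call the gap in (i) the gap of the pair, and write $G^*$ for its closed $12|G|$-neighborhood.
Then $[r-2^{1-j},r+2^{1-j}]\subset G^*\subset[1/4,2]$.
A given gap can occur for at most three values of $j$.

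\subsection{Estimating the increments}

By \eqref{eq:gradU} and \eqref{eq:telescope}, it remains to show that the sum of the increments $a_{j'}-a_j$ has integral $\lesssim\cost$ over $Q$.

\medskip
\textbf{Step 1: short pairs.}
If $a_j>0$, let $\psi=\psi_j$.
Otherwise let $\psi$ be a convex combination of $\psi_j$ and $\psi_{j'}$ with $H_e(V(\psi))=0$.
In both cases $H_e(V(\psi))=a_j\ge0$.
So $m(\psi)+m(\psi_{j'})\lesssim K_{4j}$ by \eqref{eq:H}.
Thus $\chi=\psi_{j'}-\psi$ is $j$-admissible, and $R(\chi)=0$.
It follows that $a_{j'}-a_j\lesssim|V(\chi)|\le T_j(x)$.
Lemma~\ref{lem:onepoint} bounds the sum of these terms.

\medskip
\textbf{Step 2: a pointwise bound for long pairs.}
If $j'<\infty$, let $n$ be the power of two with $j'/4\le n<j'/2$.
Then $j<n<j'$ and $n\ge4$, so each $n$ belongs to at most one pair.
Put
\[
\phi(y)\coloneqq\min\bigl\{1,\bigl(2^n(r-|y-x|)-1\bigr)_+\bigr\},\qquad b\coloneqq m(B(x,r-2^{-n})).
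\]
If $j'=\infty$, put $n=\infty$, $\phi=1_{B(x,r)}$, $b=m(B(x,r))$ and $T_\infty=0$.
In both cases
\begin{equation}\label{eq:b}
m(B(x,r-2^{-j}))\le m(\phi)\le b\le m(\psi_{j'}).
\end{equation}
For finite $j'$, the function $\psi_{j'}-\phi$ is $n$-admissible by \eqref{eq:smallmass}, and $R(\psi_{j'})=0$.
Therefore
\[
a_{j'}\le H_e^+(V(\phi))+C|R(\phi)|+CT_n,
\]
and for $j'=\infty$ this is trivially true.
We apply \eqref{eq:VR} in two ways: to $\phi-\psi_j$, using $R(\psi_j)=0$, and to $\phi$, using $N^*(\psi_j)\lesssim K_j$.
The result is
\begin{equation}\label{eq:long}
a_{j'}-a_j\lesssim T_n+N^*(\phi-\psi_j)+\Theta,\qquad\Theta\coloneqq\min\{m(|\phi-\psi_j|),\,b+K_j\}.
\end{equation}
The terms $T_n$ are again covered by Lemma~\ref{lem:onepoint}.

Let $N'$ be the part of the integral $N(\psi_{j'})$ where $2^{-j'}<\ell\le2^{-j}$ or $\ell\le2^{-8n}$.
Let $N''$ be the part where $2^{-8n}<\ell\le2^{-j'}$.
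Then $N(\psi_{j'})\le K_j+N'+N''$.
If $b>9K_j$, then $\Theta\le2b$, and \eqref{eq:smallmass} and \eqref{eq:b} give $m(\psi_{j'})\le9\max\{N',N''\}$.
So one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $b\le9K_j$;
\item $\Theta\le18N'$;
\item $j'<\infty$, $\Theta\le2b$ and $m(\psi_{j'})\le9N''$.
\end{enumerate}

\medskip
\textbf{Step 3: the terms $\Theta$ in case (a).}
For $j=0$ we have $\Theta\le10K_0\lesssim\cost$.
For $j>0$ let $G$ be the gap of the pair and put $K=19K_j$.
The function $\phi-\psi_j$ vanishes outside $B(x,r+2^{-j})\setminus B(x,r-2^{-j})$.
So \eqref{eq:b} gives
\[
\Theta\le\min\{K,m(B(x,r+2^{-j}))\}-\min\{K,m(B(x,r-2^{-j}))\}.
\]
The right side only grows if we replace the two radii by the endpoints of $G^*$.
By Lemma~\ref{lem:shell}, each choice of $G$ and $j$ thus contributes at most $C|G|K_j\lesssim\int\min\{|G|,\ell\}\intd\pi$ to the integral over $Q$.
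The sum over all choices is $\lesssim\cost$.

\medskip
\textbf{Step 4: the terms $N^*(\phi-\psi_j)$ and $N'$.}
These are integrals with respect to $\pi$.
By Fubini's theorem it suffices to fix $(y,y')$ and to bound the integrand, summed over the long pairs, by a jointly measurable function whose integral over $x\in Q$ is $\lesssim\omega(\ell)$.
Write $s=|y-x|$ and $s'=|y'-x|$.
We use that $\int_Q\Psi(s)\intd x\lesssim\int_0^\infty\Psi$ for $\Psi\ge0$, likewise for $s'$, and that
\begin{equation}\label{eq:count}
\ell\,\#\{G:|G|\ge\ell/4\}\le4\omega(\ell).
\end{equation}

The second term in $N^*$ contributes at most $\ell(1+3\sum_G1_{G^*}(s'))$, with the sum over the bounded gaps.
This has integral $\lesssim\ell$.

A pair with $\ell>2^{-j}$ does not contribute to $N'$.
If $j=0$, it contributes at most $1\le\omega(\ell)$ to $N(\phi-\psi_j)$.
If $j>0$, it contributes at most $1_{G^*}(s)+1_{G^*}(s')$, and $|G|<\ell$.
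The total integral of the latter terms is $\lesssim\sum_{|G|<\ell}|G|\le\omega(\ell)$.

For the pairs with $\ell\le2^{-j}$ we treat the functions $\psi_j$, $\phi$ and $\psi_{j'}$ separately.
\begin{itemize}
\item For $j>0$ we have $|\psi_j(y)-\psi_j(y')|\lesssim\ell|G|^{-1}1_{G^*}(s)$ and $|G|\ge\ell/4$. Now use \eqref{eq:count}.
\item If $\ell\le2^{-8n}$, then $\phi$ and $\psi_{j'}$ contribute $\lesssim2^{4n}\ell\le2^{-2n}\ell^{1/4}$. The sum over $n$ is $\lesssim\omega(\ell)$.
\item There remain $\phi$ with $\ell>2^{-8n}$, where we put $t=\max\{\ell,2^{-n}\}$, and $\psi_{j'}$ with $\ell>2^{-j'}$, where we put $t=\ell$.
The contribution is $\lesssim(\ell/t)1_{\{|s-r|\le3t\}}$, and $2^{-j'}<t\le2^{-j}$.
By Lemma~\ref{lem:gaps}(ii), it vanishes unless $s$ is within $Ct$ of an endpoint of a gap of length at least $\ell/4$.
For fixed $t$ the integral is therefore $\lesssim\omega(\ell)$ by \eqref{eq:count}.
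Each $t$ belongs to only one pair.
Since $n$ is a power of two, only a bounded number of values of $t$ is possible for a given $\ell$.
\end{itemize}
This step also covers the terms $\Theta$ in case (b).

\medskip
\textbf{Step 5: the terms $\Theta$ in case (c).}
Let $n_0$ be a large dimensional constant.
The boundedly many pairs with $n<n_0$ satisfy $b\lesssim K_{4n_0}\lesssim\cost$ by \eqref{eq:smallmass} and \eqref{eq:b}.
So let $n\ge n_0$, and put $t=2^{-j'}<2^{-2n}$.
By Lemma~\ref{lem:gaps}(ii) there is a gap $G$ with $|G|\ge t/4$ that has an endpoint $r_*$ with $|r-r_*|\le Ct$.

Fix $n$, $G$ and $r_*$.
Let $\pi'$ be the restriction of $\pi$ to $\{2^{-8n}<\ell\le\min\{2^{-2n},4|G|\}\}$, and define
\[
\Psi(z)\coloneqq\pi'\bigl(\{(y,y'):\bigl||y-z|-r_*\bigr|\le\ell\}\bigr),\qquad\text{so that}\qquad\int\Psi\lesssim\int\ell\intd\pi' .
\]
Divide $Q$ into congruent cubes $P$ of diameter between $2^{-n-2}$ and $2^{-n-1}$.
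Let $X_P$ be the set of $x\in P$ that have a pair in case (c) with the data $n,G,r_*$.

Let $x\in X_P$.
If $(y,y')$ contributes to $N''(x)$, then it contributes at most $C\ell/t$, and we have $\ell\le t$ and $\bigl||y-x|-r_*\bigr|\le Ct$.
The shell $\{z:\bigl||y-z|-r_*\bigr|\le\ell\}$ then fills a fraction $\gtrsim\ell/t$ of the ball $B(x,C't)\subset3P$.
Hence
\[
N''(x)\lesssim\M(\Psi1_{3P})(x).
\]
Now let $\tilde x$ be any point of $X_P$.
Since $|r(x)-r(\tilde x)|\lesssim2^{-2n}$ and $n\ge n_0$, the ball $B(\tilde x,r(\tilde x)-2^{-n})$ lies in $B(x,r(x)-t)$.
On the latter ball, the function $\psi_{j'}$ that belongs to $x$ equals one.
By (c) this means
\[
b(\tilde x)\le9N''(x)\lesssim\M(\Psi1_{3P})(x)\qquad\text{for all }x,\tilde x\in X_P .
\]
The weak type $(1,1)$ inequality gives $|X_P|\sup_{X_P}b\lesssim\int_{3P}\Psi$.
After summing over $P$, the data $n,G,r_*$ contribute at most $C\int\ell\intd\pi'$.
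For each $\ell$, at most two powers of two $n$ satisfy $2^{-8n}<\ell\le2^{-2n}$.
So by \eqref{eq:count} the sum over all data is $\lesssim\cost$.

All terms in \eqref{eq:long} have now been estimated.
This proves \eqref{eq:goal} and Proposition~\ref{prop:band}.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $d=1$.
For $r\in E$ the function $1_{(-r,r)}$ shows that $C_1(E)\ge1$.
Next let $\delta>0$ and $f=1+1_{(-\delta,0)}-1_{(0,\delta)}$, so that $\var f=4$.
For $s>\delta$ we have
\[
\M_Ef(-s)=1+\sup_{r\in E}\frac{(\delta-|r-s|)_+}{2r},
\]
which is locally Lipschitz in $s$.
If $0<\dist(s,E)<\delta$, the supremum is attained at some $r$ with $0<|r-s|<\delta$.
So at almost every such $s$ the derivative has modulus $1/(2r)\ge1/(4s)$.
Integration gives $C_1(E)\ge\Gamma(E)/16$.

Now let $d\ge1$.
The function $g=1_{B(0,\delta/4)}-2^d1_{B(0,\delta/8)}$ has integral zero.
Put $f=2^d+g\ge0$, so that $\var f\lesssim\delta^{d-1}$.
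The function $\M_Ef$ is radial, and it is locally Lipschitz for $|x|>\delta/4$.
Let $a\in E$ with $a\ge\delta$ and $(a,a+\delta)\cap E=\emptyset$.
If $|x|=a+\delta/2$, then each ball $B(x,r)$ with $r\in E$ contains the support of $g$ or misses it.
Hence $\M_Ef(x)=2^d$.
If $|x|=a+\delta/8$, then $B(x,a)$ misses $B(0,\delta/8)$ and contains a ball of radius $\delta/16$ on which $g=1$.
Hence $\M_Ef(x)\ge2^d+(\delta/(16a))^d$.
The variation of $\M_Ef$ between the two spheres is therefore $\gtrsim\delta^d/a$.
These annuli are disjoint for different $a$, and the theorem follows.\qed

\begin{remark}
The failure for $E=\N$ is not caused by the lack of decay of $f$.
Take $\delta=1$ and a large $S$, and let $f$ equal $2^d+\sum_{z\in S\Z^d}g(\cdot-z)$ on $[-T,T]^d$ and zero elsewhere.
Then $\var f\lesssim(T/S)^d+T^{d-1}$.
Let $z\in S\Z^d\cap[S-T,T-S]^d$ and let $a\le S/8$ be a positive integer.
As before, $\M_\N f\ge2^d+(16a)^{-d}$ where $|x-z|=a+1/8$.
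A sphere of radius $r\ge S/2$ meets the supports of at most $C(r/S)^{d-1}$ translates of $g$.
So $\M_\N f\le2^d+CS^{-d}$ where $|x-z|=a+1/2$.
Summing over $a\le cS$ and over $z$ gives $\var\M_\N f\gtrsim(T/S)^d\log S$.
Let $T\to\infty$ and then $S\to\infty$.
After mollification, this shows that the gradient bound for $\M_\N$ fails on $C_c^\infty(\R^d)$.
\end{remark}

\section{Sobolev regularity}\label{sec:sobolev}

As in \cite{AP,LW}, we verify continuity and the Lusin property on lines.

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
We may assume $f\ge0$.
By Theorem~\ref{thm:main} it suffices to show that $g=\M_Ef$ has a locally absolutely continuous representative on almost every line parallel to a given coordinate axis, see \cite[Section 3.11]{AFP}.
For large $n$ the function $g_n=\M_{E\cap[1/n,\infty)}f$ is defined and Lipschitz.
So we can assume $\inf E=0$.
Then
\[
|g-\max\{g_n,f\}|\le\alpha_n,\qquad\alpha_n(x)\coloneqq\sup_{r<1/n}\Bigl|\fint_{B(x,r)}f-f(x)\Bigr| .
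\]
For $\varphi\in C_c^\infty(\R^d)$ we have $\alpha_n\le2\M(f-\varphi)+\|\nabla\varphi\|_\infty/n$ almost everywhere.
The sets $\{\M(f-\varphi)>t\}$ with $t>0$ have finite measure.
Hence on almost every line the essential supremum of $\M(f-\varphi)$ is at most its variation along that line.
By Theorem~\ref{thm:main}, the integral of this variation over all lines is $\lesssim\|\nabla(f-\varphi)\|_1$, which can be made arbitrarily small.
Thus $\alpha_n\to0$ in $L^\infty$ on almost every line.

Fix such a line on which, in addition, $g$ has finite variation and $f$ has an absolutely continuous representative.
With this representative, $\max\{g_n,f\}$ converges uniformly to a continuous representative of $g$.
Near each point where $g>f$, the radii below $1/n$ are irrelevant for large $n$, so $g=g_n$ there.
At all other points $g=f$.
Hence $g$ maps null sets to null sets.
By the Banach--Zarecki theorem, a continuous function of bounded variation with this property is locally absolutely continuous.
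\end{proof}

\end{document}
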